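# Exact Reconstruction of Random Context-Free Grammars from Unparsed Sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recovering a probabilistic context-free grammar from its sentences alone is hard in the worst case. Known estimators with guarantees either observe the parse trees or impose strong restrictions, such as having at least as many words as nonterminals. We show that a sparse grammar with random rules can be recovered exactly, from polynomially many unparsed sentences and in polynomial time. The grammar is recursive, its tree shapes are unobserved, and the number of words may be polylogarithmic in the number of nonterminals.

We study a procedure that compares the short completions of sentence prefixes, in two regimes. For a fixed grammar, we give three conditions under which it returns every rule and estimates the probability of every labeled parse tree. For a random grammar, we show that these conditions hold with high probability, simultaneously for all choices of the rule probabilities. The result persists when a constant fraction of the words is replaced at random.

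## 1. Introduction

A probabilistic context-free grammar produces each sentence along a tree that the observer does not see. Consider a grammar with nonterminals $[m]=\{1,\dots,m\}$, a separate start symbol $S$, and an alphabet $\Sigma$ of $d$ words. Its rules have the form
$$
X\to BC,\qquad A\to a,\qquad X\in[m]\cup\{S\},\quad A,B,C\in[m],\quad a\in\Sigma .
$$
These are called *binary* and *lexical* rules. Starting from $S$, each symbol is rewritten independently according to probabilities $p(\cdot)$ on its rules, until only words remain. The grammar is *overcomplete* when $m\gg d$. In that case a word says little about the nonterminal that produced it.

The problem of recovering the rules from independent sentences goes back to Horning [9]. In general it is intractable. Learning the distribution of a probabilistic finite automaton is already as hard as learning noisy parities [11], and empirical risk minimization for unsupervised grammars is NP-hard [5]. The usual method in practice, the inside–outside algorithm [12], may stop at a local optimum.

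Positive results require more information or more structure. Spectral methods succeed when the tree of each sentence is supplied [6]. Without trees, Hsu, Kakade and Liang [10] recover grammars with $d\ge m$ in which the two children of a node are independent and identically distributed given the parent. Bailly et al. [1] give a convex relaxation. Clark and Eyraud [3] identify substitutable languages in the limit. Clark and Fijalkow [4] give a consistent estimator when every nonterminal has a word of its own, which again forces $d\ge m$.

Random rules are a natural way to exclude the hard instances, and random grammars are widely used as models of language [2, 7]. Learning guarantees are available for hierarchies with a fixed tree [14]. Parley, Cagnetta and Wyart [13] study varying trees, for layered grammars whose root label is supplied. For hidden Markov models, Sharan et al. [15] treat a sparse overcomplete case. To our knowledge, it has remained open whether random recursive grammars can be learned efficiently when the trees are hidden and $m\gg d$.

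In this paper we answer this question affirmatively for sparse grammars. Give each nonterminal $r$ random binary rules and $s$ random lexical rules, where
$$
\log^3 m\le r\le m^{1/9},\qquad s\ge 1,\qquad d\ge s^2r^9. \tag{1}
$$
If every rule has probability at least $r^{-b}$, we recover all the rules from $m^{O(b)}$ sentences in time $m^{O(b)}$. For example, one may take $s=1$ and $d$ of order $\log^{27}m$. Each word is then the only lexical output of about $m/d$ different nonterminals.

In Section 2 we describe the procedure and give conditions for exact reconstruction of a fixed grammar. In Section 3 we show that random grammars satisfy these conditions, and we compare the result with earlier ones. Section 4 contains the proofs.

*Notation.* Write $P_X(w)$ for the probability that $X$ derives the string $w$, and put $P=P_S$. Let $L_n(X)$ be the set of strings of length $n$ with $P_X(w)>0$. For a string $u$, put $P(u\Sigma)=\sum_{a\in\Sigma}P(ua)$. Throughout, derivations terminate almost surely and each $A\in[m]$ has a lexical rule. Put $o_A=\sum_a p(A\to a)>0$, with the convention $o_S=1$. Asymptotic notation refers to $m\to\infty$.

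## 2. Conditions for Exact Reconstruction

It is convenient to replace the rule probabilities by the weights
$$
\tau(X\to BC)=p(X\to BC)\,\frac{o_Bo_C}{o_X},\qquad \tau(A\to a)=\frac{p(A\to a)}{o_A}.
$$
In a parse tree rooted at $S$ the factors $o_A$ cancel. The product of the weights is therefore the probability of the tree. Our goal is to find the rules, up to renaming the nonterminals, and to estimate $\tau$.

Some condition is needed for this. Let $A\to a$, $B\to b$ and $C\to c$, and let $S\to XC$ and $S\to AY$. We may complete the grammar by $X\to x\mid AB$ and $Y\to y$, or by $X\to x$ and $Y\to y\mid BC$. With suitable probabilities both grammars give the uniform distribution on $\{xc,\,ay,\,abc\}$, but they parse $abc$ differently.

### 2.1 The completion procedure

The procedure has one tuning parameter, a prefix length $h$. For $u\in\Sigma^h$, let
$$
R(u)=\{w\in\Sigma^2:P(uw)>0\}
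$$
be the set of its two-word completions. Call $u$ *open* if $P(u\Sigma)>0$.

1. Among the sets $R(u)$ with $u$ open, list the distinct ones that are minimal under inclusion. Create one nonterminal $A$ for each such set $R_A$. Let $U_A$ be the set of open $u$ with $R(u)=R_A$.

2. For $1\le|w|\le4$, put
$$
f_A(w)=\min_{u\in U_A}\frac{P(uw)}{P(u\Sigma)},\qquad f_S(w)=P(w).
$$

3. Put
$$
\hat\tau(A\to a)=f_A(a),\qquad 
\hat\tau(X\to BC)=\min_{x\in R_B,\;y\in R_C}\frac{f_X(xy)}{f_B(x)f_C(y)},
$$
and return the rules of positive weight.

Given a sample, we use empirical frequencies in place of $P$. The running time is polynomial in the size of the sample.

Step 1 is related to the use of prime residuals in learning automata [8]. Rescaled weights and extremal probability ratios, as in Steps 2 and 3, are used in a similar way by Clark and Fijalkow [4].

### 2.2 Conditions for reconstruction from clean sentences

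We use three conditions.

**Condition D.** *(Distinctness) If $A\ne B$, then $L_2(B)\not\subseteq L_2(A)$.*

**Condition W.** *(Witness) For all $X\in[m]\cup\{S\}$ and $B,C\in[m]$, there are $x\in L_2(B)$ and $y\in L_2(C)$ with*
$$
P_X(xy)=p(X\to BC)\,P_B(x)\,P_C(y).
$$

**Condition F.** *(Faithfulness) For every $A\in[m]$, there are $u_A\in\Sigma^h$ and $c_A>0$ with*
$$
P(u_Aw)=c_A\,P_A(w)\qquad\text{whenever }1\le|w|\le4 .
$$

In Condition W, $p(X\to BC)=0$ if the rule is absent. Conditions D and W concern only derivations of at most four words. Condition F is the substantial one. It says that some prefix displays the behavior of $A$ with no contribution from any other parse. The procedure is not told which prefixes these are.

**Theorem 1.** *Suppose Conditions D, W and F hold and every rule has probability at least $\gamma$. Let $p_0=\gamma^{2h+7}$, $0<\eta<1/2$ and $0<\delta<1$. Apply the procedure to*
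$$
N\ge \frac{3}{\eta^2p_0}\log\frac{2}{\delta p_0}
$$
*independent sentences. With probability at least $1-\delta$, it returns exactly the rules of the grammar, up to renaming the nonterminals, and every rule satisfies*
$$
\Big(\frac{1-\eta}{1+\eta}\Big)^3\le\frac{\hat\tau}{\tau}\le\Big(\frac{1+\eta}{1-\eta}\Big)^3 .
$$

A parse tree with $\ell$ words uses $2\ell-1$ rules. Its probability is thus estimated within a factor $e^{O(\ell\eta)}$, for all labeled trees at once.

The original rule probabilities follow as well. The total $\tau$-weight of the trees rooted at $A$ is $1/o_A$. Suppose the mean length of a string derived from $A$ is at most $\ell_0$. For $\ell\le1/\eta$, summing the $\hat\tau$-weights of trees with at most $\ell$ words by dynamic programming estimates $1/o_A$ with relative error $O(\ell_0/\ell+\ell\eta)$.

### 2.3 Reconstruction from corrupted sentences

The procedure uses the zeros of $P$, but it can be applied after removing noise of a known level.

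**Corollary 2.1.** *Suppose each word of each sentence is independently replaced, with known probability $\nu<1$, by a uniformly random word. Under the conditions of Theorem 1, its conclusion can be attained with a sample size and running time polynomial in $1/p_0$, $(1-\nu)^{-h}$, $1/\eta$ and $\log(1/\delta)$.*

## 3. The Random Rule Regime

We now draw the grammar at random. Each $X\in[m]\cup\{S\}$ receives the rules $X\to\lambda_i(X)\rho_i(X)$ for $1\le i\le r$. Each $A\in[m]$ receives the rules $A\to\alpha_i(A)$ for $1\le i\le s$. The variables $\lambda_i(X)$ and $\rho_i(X)$ are uniform on $[m]$, the variables $\alpha_i(A)$ are uniform on $\Sigma$, and all are independent.

The rule probabilities are arbitrary and may be chosen after the rules are drawn. If a rule is drawn more than once, its probabilities add. Set
$$
h=1+\Big\lceil\frac{8\log m}{\log r}\Big\rceil .
$$

**Theorem 2.** *Assume (1). With probability tending to $1$, Conditions D, W and F hold for every assignment of positive probabilities to the rules.*

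*On this event, if every rule has probability at least $r^{-b}$, the procedure recovers all the rules, and estimates their weights with relative error $O(\eta)$, from $m^{O(b)}\eta^{-2}\log(2/\delta)$ sentences. It fails with probability at most $\delta$.*

The second statement follows from the first and Theorem 1, since $r^h=m^{O(1)}$. As $h=o(\log m)$, Corollary 2.1 gives polynomial bounds for every fixed noise level too.

### 3.1 Spines and their rivals

We call each variable $\lambda_i(X)$ or $\rho_i(X)$ a *slot*. A *skeleton* is a finite ordered binary tree with an index in $[r]$ at each internal node. Once the root is labeled, the binary rules determine a label at every node. Write $t_j$ for the label of the $j$-th leaf of a skeleton $t$. A parse tree consists of a skeleton and a lexical rule at each leaf. The root is labeled $S$ unless stated otherwise.

A *spine* is a sequence $\sigma=(i_1,\dots,i_h)\in[r]^h$. It defines
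$$
X_0=S,\qquad Y_j=\lambda_{i_j}(X_{j-1}),\qquad X_j=\rho_{i_j}(X_{j-1}),
$$
so that $S$ derives $Y_1\cdots Y_hX_h$. The spine *ends at* $X_h$. Its *inner labels* are $Y_1,\dots,Y_h,X_1,\dots,X_{h-1}$. Our candidate for $u_A$ is the prefix $\alpha_1(Y_1)\cdots\alpha_1(Y_h)$ of a spine ending at $A$.

A skeleton *follows $\sigma$ for $j$ steps* if the first $j$ nodes on its rightmost branch carry the indices $i_1,\dots,i_j$ and their left children are leaves. Let $j(t)\le h$ be the largest such $j$. A *rival* of $\sigma$ is a skeleton with between $h+1$ and $h+4$ leaves and with $j(t)<h$. Put
$$
k(t)=\#\{j\le h:t_j\ne Y_j\},
$$
so that $k(t)\le h-j(t)$. A rival can produce the candidate prefix only through $k(t)$ coincidences among the lexical rules. The first lemma bounds the probability of this, even when the coincidences are dependent. Put $\mu=s/\sqrt d$, so that $\mu\le r^{-9/2}$ under (1).

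**Lemma 1.** *Let $z_1,\dots,z_k\in[m]$ be distinct, and let $z_j'\in[m]\setminus\{z_j\}$ for each $j$. Then*
$$
\Pr\{\alpha_1(z_j)\in L_1(z'_j)\text{ for all }j\le k\}\le\mu^k .
$$

Call a rival *regular* if $k(t)=h-j(t)$, and *irregular* otherwise. Regular rivals are easy to count. An irregular rival leaves the spine and later agrees with it again, so it may need few coincidences or none. Call $\sigma$ *good* if
$$
Z(\sigma):=\sum_{t\text{ irregular}}r^{-k(t)}\le\frac14 .
$$
The next lemma is the main step. Put $K=\lceil4\log_2m\rceil$.

**Lemma 2.** *Assume (1). With probability tending to $1$, every $A\in[m]$ is the end of $K$ good spines whose $K(2h-1)$ inner labels are all distinct.*

Conditions D and W need only a local statement. The *neighborhood* of a triple $(X,B,C)$ consists of the slots of $X$, $B$, $C$, and of the children and grandchildren of $X$ under the binary rules. A binary rule of $B$ or $C$ is *private* if each of its two slots has a value taken by no other slot in the neighborhood.

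**Lemma 3.** *Assume (1). With probability tending to $1$, for every triple $(X,B,C)$, each of $B$ and $C$ has at least $r-24$ private rules.*

### 3.2 Comparison with earlier conditions

The anchor condition of [4] identifies a nonterminal by a word that only it can produce. The rank condition of [10] identifies it by its distribution over words. Neither is available here: when $s=1$ and $d\ll m$, many nonterminals have identical lexical rules. We identify a nonterminal by its two-word strings, and Lemma 2 ensures that this set can be observed without seeing a tree.

The closest overcomplete result is that of [15] for hidden Markov models. It also assumes random emissions of small support, and a number of transitions per state bounded by a small power of the alphabet size. Its tensor decomposition uses the conditional independence of past and future given one hidden state. Sentences from a grammar do not have this property, because many constituents can cross one position.

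The sentence length we use is optimal up to a constant factor. Derivations of at most $n$ words involve at most $(2r)^n$ nonterminals in total, so length $\log m/\log(2r)$ is needed to reach all of them. We have not optimized the exponents in (1) or in the sample size. The theorem does not cover alphabets of bounded size, or nonterminals with no lexical rule.

## 4. Proofs

### 4.1 Proof of Theorem 1

First suppose $P$ is known. Let $\omega_B(u)$ be the total probability of the partial parse trees from $S$ whose frontier is $uB$. A parse tree of $uw$ has at most one nonterminal node spanning exactly the suffix $w$, and it has exactly one when $|w|=1$. Hence
$$
P(uw)\ge\sum_B\omega_B(u)P_B(w),\qquad\text{with equality if }|w|=1. \tag{2}
$$

If $u$ is open, then $\omega_B(u)>0$ for some $B$, and $R(u)\supseteq L_2(B)$ for every such $B$. By Condition F, each $u_A$ is open and $R(u_A)=L_2(A)$. By Condition D, the minimal sets in Step 1 are therefore exactly the $m$ distinct sets $L_2(A)$.

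Let $u\in U_A$. If $\omega_B(u)>0$, then $L_2(B)\subseteq L_2(A)$, so $B=A$. By (2), $P(u\Sigma)=\omega_A(u)o_A$ and
$$
\frac{P(uw)}{P(u\Sigma)}\ge\frac{P_A(w)}{o_A}.
$$
Equality holds at $u=u_A$ when $1\le|w|\le4$. Thus $f_X=P_X/o_X$ on these strings, for all $X$, and $\hat\tau(A\to a)=\tau(A\to a)$.

We always have $P_X(xy)\ge p(X\to BC)P_B(x)P_C(y)$. Each ratio in Step 3 is therefore at least $\tau(X\to BC)$, and Condition W gives equality for some pair $(x,y)$. So $\hat\tau=\tau$, including for absent rules.

Now consider the sample. A possible sentence of at most $h+4$ words has probability at least $p_0$, so there are at most $1/p_0$ such sentences. By Chernoff's bound, the frequency of each lies within a factor $1\pm\eta$ of its probability, except with probability $2e^{-\eta^2Np_0/3}\le\delta p_0$. Impossible sentences never occur. Hence, with probability at least $1-\delta$, all zeros and all sets in the procedure are correct. On this event each $f_X$ is correct within a factor $(1+\eta)/(1-\eta)$, and Step 3 uses three such values. ∎

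### 4.2 Proof of Corollary 2.1

Split the sample into two halves. Each possible sentence of at most $h+4$ words appears uncorrupted in one draw with probability at least $(1-\nu)^{h+4}p_0$. For a sample of the stated size, all these sentences appear in the first half, except with probability $\delta/2$.

For each string $x$ of length $n\le h+4$ in the first half, average the following statistic over the strings $x'$ in the second half:
$$
1\{|x'|=n\}\prod_{j=1}^n\frac{1\{x'_j=x_j\}-\nu/d}{1-\nu}.
$$
Given the clean sentence $y$, its mean is $1\{y=x\}$. So it is unbiased for $P(x)$, and its absolute value is at most $(1-\nu)^{-n}$. By Hoeffding's inequality and a union bound, all the averages are accurate within $\eta p_0$, except with probability $\delta/2$.

Assign the estimate zero to strings absent from the first half and to strings whose average is below $p_0/2$. The resulting estimates have the correct zeros and relative error at most $\eta$. The proof of Theorem 1 now applies. ∎

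### 4.3 Proof of Theorem 2

Fix binary rules for which the conclusions of Lemmas 2 and 3 hold. The probabilities below refer to the lexical rules, and $m$ is large.

*Condition F.* A regular rival with $k(t)=k\ge1$ follows the spine for $h-k$ steps. The rest of it is a subtree with between $k$ and $k+3$ internal nodes. There are at most $(4r)^n$ skeletons with $n$ internal nodes, so there are at most $2(4r)^{k+3}$ such rivals. Since $\mu\le r^{-9/2}$, a good spine satisfies
$$
\sum_{t\text{ rival}}\mu^{k(t)}\le\sum_{k\ge1}2(4r)^{k+3}\mu^k+Z(\sigma)\le4(4r)^4\mu+\frac14\le\frac12. \tag{3}
$$

Fix $A$ and take the $K$ spines given by Lemma 2. Say that a spine *fails* if it has a rival $t$ with $\alpha_1(Y_j)\in L_1(t_j)$ for all $j\le h$. Choose one rival for each of the $K$ spines. All the labels $Y_j$ of these spines are distinct, so Lemma 1 applies jointly to all the positions where the chosen rivals disagree with their spines. Summing over the choices and using (3),
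$$
\Pr\{\text{all }K\text{ spines fail}\}\le\prod_{\sigma}\ \sum_{t\text{ rival of }\sigma}\mu^{k(t)}\le2^{-K}\le m^{-4}.
$$

Take a spine that does not fail, and let $u_A=\alpha_1(Y_1)\cdots\alpha_1(Y_h)$. For $1\le|w|\le4$, every parse of $u_Aw$ follows this spine for $h$ steps and then derives $w$ from $A$. So $P(u_Aw)=c_AP_A(w)$, where $c_A$ is the product of the probabilities of the spine's rules and of the rules $Y_j\to\alpha_1(Y_j)$. A union bound over $A$ gives Condition F.

*Condition W.* Fix $(X,B,C)$. Since $r-24\ge2K$, we can choose $K$ pairs of private rules $B\to B'B''$ and $C\to C'C''$, using no rule twice. This is possible even if $B=C$. The $4K$ children are distinct.

Call a four-leaf skeleton rooted at $X$ *proper* if the children of its root are labeled $B$ and $C$, in this order, and each has two leaves. We claim that a skeleton rooted at $X$ with leaves $B',B'',C',C''$ is proper. All its slots lie in the neighborhood of $(X,B,C)$. By privacy, leaf 1 is the left child of a node labeled $B$, and leaf 2 is a right child. If the sibling of leaf 1 were internal, leaf 2 would be a left child. So leaves 1 and 2 are siblings. In the same way, leaves 3 and 4 are the children of a node labeled $C$. This proves the claim.

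For each chosen pair, put $x=\alpha_1(B')\alpha_1(B'')$ and $y=\alpha_1(C')\alpha_1(C'')$. The proper skeletons contribute exactly $p(X\to BC)P_B(x)P_C(y)$ to $P_X(xy)$. There are at most $5r^3$ other skeletons, and each differs from $B',B'',C',C''$ in at least one leaf. By Lemma 1, the probability that each of the $K$ strings $xy$ can be produced by such a skeleton is at most $(5r^3\mu)^K\le m^{-4}$. A union bound over the $(m+1)m^2$ triples gives Condition W.

*Condition D.* Let $A\ne B$, and take $K$ private rules $B\to B'B''$ for the triple $(A,B,B)$. None of the pairs $B'B''$ is the right side of a rule of $A$. By Lemma 1, all $K$ strings $\alpha_1(B')\alpha_1(B'')$ lie in $L_2(A)$ with probability at most $(r\mu)^K\le m^{-4}$. A union bound gives Condition D.

The events used here do not depend on the rule probabilities, so the conditions hold for all assignments at once. ∎

### 4.4 Proof of Lemma 1

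The event requires $\alpha_1(z_j)=\alpha_{n_j}(z_j')$ for all $j$, for one of $s^k$ choices of $(n_1,\dots,n_k)$. Fix a choice and view these equalities as the edges of a graph on the variables. The graph has no loops. It has $v\ge k$ non-isolated vertices, because the $z_j$ are distinct. These vertices form at most $v/2$ components. The variables are independent and uniform, so they are constant on each component with probability at most $d^{-v/2}\le d^{-k/2}$. ∎

### 4.5 Proof of Lemma 2

Since $h=o(\log m)$, any factor of the form $O(1)^h$ or $(\log m)^{O(1)}$ is $m^{o(1)}$.

Choose $K+4$ disjoint *classes* of indices in $[r]$, each of size $q=\lfloor r/(K+4)\rfloor$. A *random spine* from a class has independent indices, uniform in that class. Spines from different classes use different slots. The following lemma is proved in Section 4.5.1.

**Lemma 4.** *There is an event $\mathcal M$, determined by the binary rules and of probability $1-o(1)$, on which the following holds. For every class and every $A$, a random spine from the class ends at $A$ with probability at least $m^{-1-o(1)}$.*

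Fix $A$. Call a pair of spines ending at $A$ *defective* if one of them is not good, or if their $4h-2$ inner labels are not all distinct. For a pair $\pi$ of classes, draw one random spine from each. Let $\beta_\pi$ be the probability that the two are defective, given the binary rules and given that both end at $A$.

Fix three disjoint pairs $\pi_1,\pi_2,\pi_3$ of classes and draw six independent random spines, one from each class. Let $\mathcal E$ be the event that all six end at $A$ and all three pairs are defective. By Lemma 4,
$$
\mathbb E\big[\beta_{\pi_1}\beta_{\pi_2}\beta_{\pi_3}1_{\mathcal M}\big]\le m^{6+o(1)}\Pr(\mathcal E), \tag{4}
$$
where the last probability is over both the rules and the spines.

To bound it, fix the six index sequences and expose the slots along the spines one at a time. At most $12h$ slots are exposed, and each belongs to exactly one spine. A newly exposed slot is a *collision* if its value is $A$ or equals the value of an earlier slot. Each new slot is uniform given the past. So, for fixed $n$,
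$$
\Pr\{\text{at least }n\text{ collisions}\}\le\Big(\frac{12h(12h+1)}{m}\Big)^n=m^{-n+o(1)}. \tag{5}
$$

Suppose all six spines end at $A$. The first slot with value $A$ in each spine is a collision. Call every collision other than these six *extra*. Call a spine *isolated* if its inner labels are distinct and each is the value of exactly one exposed slot.

A spine containing no extra collision has distinct values in its slots. It also uses no rule twice. Otherwise, take $j<j'$ with $X_j=X_{j'}$ and $j'$ minimal. Then $j\ge1$, since $S$ is never a child, and $X_{j-1}\ne X_{j'-1}$. So two different slots of the spine have the same value, a contradiction. The inner labels of such a spine are therefore distinct and different from $A$. If one of them is also the value of a slot in another spine, the later of the two slots is an extra collision.

It follows that with no extra collision all six spines are isolated. With exactly one extra collision, at most two spines are not isolated.

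Put $\xi=r^4/m$. The following lemma is proved in Section 4.5.2.

**Lemma 5.** *Condition on the exposed slots, and let $J$ be a set of one or two isolated spines. Then*
$$
\mathbb E\prod_{\sigma\in J}Z(\sigma)\le m^{o(1)}\xi^{|J|}.
$$

By Markov's inequality, the conditional probability that no spine in $J$ is good is also at most $m^{o(1)}\xi^{|J|}$.

Two isolated spines can be defective only if one of them is not good. So on $\mathcal E$ one of three cases occurs:

- There is no extra collision, and at least two isolated spines are not good.
- There is one extra collision. Some pair then consists of isolated spines, and one of these is not good.
- There are at least two extra collisions.

By (5), and since $1/m\le\xi\le m^{-5/9}$,
$$
\Pr(\mathcal E)\le m^{o(1)}\big(m^{-6}\xi^2+m^{-7}\xi+m^{-8}\big)\le m^{-6-10/9+o(1)}.
$$
Thus the left side of (4) is at most $m^{-10/9+o(1)}$.

Call $\pi$ *heavy* if $\beta_\pi\ge K^{-2}$. Apply Markov's inequality, and take a union bound over $A$ and the $m^{o(1)}$ choices of three pairs. With probability $1-o(1)$, the event $\mathcal M$ holds and no $A$ has three disjoint heavy pairs.

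On this event, fix $A$ and delete the classes in a maximal collection of disjoint heavy pairs. At most four classes are deleted, so we can keep $K$ classes with no heavy pair among them. From each, independently draw a random spine conditioned to end at $A$. The probability that some two are defective is at most $\binom K2K^{-2}<1$. Hence the required $K$ spines exist. ∎

#### 4.5.1 Proof of Lemma 4

Fix a class $\mathcal I$. For $X,X'\in[m]$, let
$$
Q(X,X')=q^{-1}\#\{i\in\mathcal I:\rho_i(X)=X'\}.
$$
Let $\bar Q$ be the matrix with all entries $1/m$. Writing $e_X$ for the coordinate vectors,
$$
q(Q-\bar Q)=\sum_{X\in[m]}\sum_{i\in\mathcal I}M_{X,i},\qquad M_{X,i}=e_X\big(e_{\rho_i(X)}-m^{-1}\mathbf 1\big)^T .
$$
The summands are independent, have mean zero and have operator norm at most $1$. Both $\sum\mathbb E\,M_{X,i}M_{X,i}^T$ and $\sum\mathbb E\,M_{X,i}^TM_{X,i}$ have norm at most $q$. For such a sum, the matrix Bernstein inequality [16, Theorem 1.6] states that
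$$
\Pr\Big\{\Big\|\sum M_{X,i}\Big\|\ge y\Big\}\le2m\exp\Big(-\frac{y^2/2}{q+y/3}\Big).
$$

Let $\epsilon=r^{-1/7}$. For large $m$ we have $\epsilon^2q\ge(\log m)^{8/7}/7$. So $\|Q-\bar Q\|\le\epsilon$, except with probability smaller than any fixed power of $1/m$. Each column sum of $qQ$ is binomial with mean $q$. By Chernoff's bound, all column sums of $Q$ are at least $1-\epsilon$, with the same kind of exception. Let $\mathcal M$ be the event that both properties hold for all classes.

Let $v$ be the distribution of $X_1$ and $\bar v$ the uniform distribution, both as row vectors. The entries of $v-\bar v$ sum to zero, and multiplication by $Q$ preserves this. Hence the distribution of $X_h$ is
$$
vQ^{h-1}=\bar vQ^{h-1}+(v-\bar v)(Q-\bar Q)^{h-1}.
$$
On $\mathcal M$, every entry of the first term is at least $(1-\epsilon)^{h-1}/m=m^{-1-o(1)}$. The second term has Euclidean norm at most $\epsilon^{h-1}\le m^{-8/7}$. ∎

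#### 4.5.2 Proof of Lemma 5

Let $\sigma$ be isolated. A *hit* for $\sigma$ is an unexposed slot whose value is an inner label of $\sigma$. Given an irregular rival $t$, partition $[h]$ into three sets:

- $\Delta$ contains the $j$ with $t_j\ne Y_j$, so $|\Delta|=k(t)$.
- $I$ contains the $j$ for which leaf $j$ is the left child of a node with label $X_{j-1}$ and index $i_j$.
- $H$ contains the remaining $j$.

We claim that $t$ uses at least $\max(|H|,1)$ distinct hits.

For $j\in H$, leaf $j$ gets the label $Y_j$ from a slot other than $\lambda_{i_j}(X_{j-1})$. By isolation this slot is unexposed. The $Y_j$ are distinct, so this gives $|H|$ distinct hits.

Suppose now that $t$ uses no hit. Since $t$ is irregular, $t_n=Y_n$ for some $n$ with $j(t)<n\le h$. Every inner label occurring in $t$ comes from its unique exposed slot. So leaf $n$ is the left child of a node with label $X_{n-1}$ and index $i_n$. If $n\ge2$, that node is the right child of a node with label $X_{n-2}$ and index $i_{n-1}$. Continuing upward, we reach $S$, which labels only the root. The $n-1$ subtrees to the left of this path contain $n-1$ leaves in total, so each is a single leaf. Thus $j(t)\ge n$, a contradiction. This proves the claim.

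Now fix a partition $(\Delta,I,H)$. Let $\mathcal T$ be the set of skeletons with between $h+1$ and $h+4$ leaves in which, for every $j\in I$, leaf $j$ is a left child and its parent has index $i_j$. This set does not depend on the unexposed slots, and it contains every irregular rival with the given partition. There are $O(4^h)$ tree shapes. The parents of the leaves in $I$ are distinct, so at most $h+3-|I|$ indices are free. Hence
$$
|\mathcal T|\le O(4^h)\,r^{|\Delta|+|H|+3}.
$$

Choose a partition and a skeleton in the corresponding set $\mathcal T$ for each $\sigma\in J$. Reveal the labels of these skeletons from the root down. This reveals at most $4(h+3)$ new slots. Given the past, each is a hit for some spine in $J$ with probability at most $4h/m$. So at least $n$ hits occur with probability at most $\zeta^n$, where $\zeta=16h(h+3)/m$.

Two isolated spines have disjoint inner labels, so their hits are different slots and the required numbers of hits add. The weight $r^{-|\Delta|}$ in $Z(\sigma)$ cancels the factor $r^{|\Delta|}$ in the bound on $|\mathcal T|$. Therefore
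$$
\mathbb E\prod_{\sigma\in J}Z(\sigma)\le\Big(\sum_{(\Delta,I,H)}O(4^h)\,r^{|H|+3}\zeta^{\max(|H|,1)}\Big)^{|J|}.
$$
There are $3^h$ partitions. Since $r\zeta\le1$ for large $m$, we have $r^{|H|+3}\zeta^{\max(|H|,1)}\le r^4\zeta=m^{o(1)}\xi$. This gives the lemma. ∎

### 4.6 Proof of Lemma 3

Fix $(X,B,C)$. Expose the slots of $X$, $B$ and $C$, then those of the children of $X$, and then those of its grandchildren. At most $6r+4r^2+8r^3\le9r^3$ slots are exposed, and each new slot is uniform given the past. The probability that at least $13$ of them repeat an earlier value is at most
$$
(81r^6/m)^{13}=O(m^{-13/3}).
$$
If at most $12$ do, then at most $24$ slots share their value with another slot. So at most $24$ rules of $B$, and at most $24$ rules of $C$, are not private. A union bound over the $(m+1)m^2$ triples completes the proof. ∎
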